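# From Kirby weight systems to the uniqueness of the asymptotic 3-manifold invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all rational Kirby weight systems on two or more circles: they are the linear forms on the Le–Murakami–Ohtsuki maps $\iota_n$. Hence a rational finite type invariant of framed links which is unchanged by handle slides sees only the surgered 3-manifold and the signature. In odd characteristic $p$ we show that every multiplicative Kirby weight system over an algebraically closed field is the integral of a finite Hopf algebra in the Verlinde category, and that Freidel's $sl(2)$ system is the unique smallest one which does not vanish on the theta graph. Finally we prove that the asymptotic invariant obtained by a Fermat limit does not depend on the Kirby weight systems used to regularise it.

## 1 Introduction

The Kontsevich integral contains every rational finite type invariant of framed links. By Kirby's theorem, the way to turn it into an invariant of 3-manifolds is to make it insensitive to handle slides. Le, H. Murakami, J. Murakami and Ohtsuki [LMMO] showed that it is enough to apply a weight system satisfying a diagrammatic handle slide relation. Freidel [F] calls these *Kirby weight systems*.

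Two quite different constructions followed. Le, Murakami and Ohtsuki [LMO] found a sequence $\iota_0,\iota_1,\dots$ with values in trivalent graphs, later interpreted as integration in dimension $-2n$ [BGRT]. Freidel found one for each odd prime $p$, with values in $\mathbb Z/p\mathbb Z$, by summing over representations of $sl(2)$, and he recovered the Ohtsuki series [O] from them as a Fermat limit. It is now known that the LMO invariant gives the perturbative invariant of every simple Lie algebra [KLO].

These results construct particular solutions of the Kirby relation and compare them. Freidel's motivation was a stronger expectation: the asymptotic theory should be independent of its regularisation. To prove this one has to control all solutions. Other solutions could have given new invariants of 3-manifolds, or even invariants of 4-dimensional handlebodies.

Our aim in this paper is to find all the solutions.

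- Over $\mathbb Q$ we compute the quotient of the space of diagrams on $\ell\ge2$ circles by the Kirby relation, in every degree. It is the direct sum of the targets of the $\iota_n$ (Theorem 1).
- This characterises the LMO construction. Every rational finite type invariant of $\ell$-component framed links which is unchanged by handle slides comes from it (Theorem 2). No multiplicativity and no condition on the first Kirby move is assumed.
- Over an algebraically closed field of characteristic $p>2$, every multiplicative Kirby weight system comes from a finite Hopf algebra in the Verlinde category (Theorem 3). In characteristic $0$ the field-valued multiplicative ones see only the linking matrix, so Freidel's passage to finite fields was necessary. His system is the unique minimal one which sees the theta graph (Theorem 4).
- Whichever Kirby weight systems are used modulo $p$, the Fermat limit is a specialisation of the LMO invariant (Theorem 5).

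Several tools are borrowed. Integration by parts on diagrams is used in [BGRT] to compute $\iota_n$; here we show that handle slides force it. The category of Section 4 is an instance of the universal construction of [BHMV]. Lie algebras are reconstructed from weight systems in [HV] and, under a rank hypothesis, in [S]. In our case the necessary finiteness follows from the Kirby relation itself, and the reconstruction then rests on the theorems of Deligne [D] and Coulembier–Etingof–Ostrik [CEO]. We use $\iota_n$ without the customary truncation in degree $n$, and we do not decide whether that truncation loses anything.

Section 2 fixes notation. Section 3 treats rational weight systems. Section 4 attaches a category to a multiplicative Kirby weight system, and Section 5 uses it over a field. Section 6 is devoted to the Fermat limit.

## 2 Chord diagrams and weight systems

**Preliminaries.** All rings are commutative and contain $1/2$.

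A *diagram* on $\ell$ oriented circles is a vertex-oriented uni-trivalent graph whose univalent vertices, or *legs*, lie on the circles, and each of whose components has a leg. Its degree is half its number of vertices. Let $\mathcal A(\ell)$ be the span of diagrams modulo AS, IHX and STU. This is also the span of chord diagrams modulo 4T [BN]. Let $\mathcal A(\emptyset)$ be the algebra of closed trivalent graphs modulo AS and IHX. In $\mathcal A^\circ(\emptyset)$ we also allow loops without vertices.

A circle which carries the legs $u=x_1\cdots x_m$, in this order from some base point, is written $\lambda(u)$. We write $\Delta u=\sum u_{(1)}\otimes u_{(2)}$ for the sum over all ways of splitting $u$ into two complementary subwords. In an identity written this way, the part of the diagram which is not shown is arbitrary and is the same in all terms.

**Definition 1.** A *Kirby weight system* is a linear form on $\mathcal A(\ell)$, or on all the $\mathcal A(\ell)$, which is multiplied by $(-1)^m$ when a circle with $m$ legs is reversed, and which respects the relation
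$$\sum\lambda(w\,u_{(1)})\,\lambda(u_{(2)})=\lambda(w)\,\lambda(u)\tag{2.1}$$
for any two different circles and any base points.

Since $\Delta$ is compatible with STU, it is enough to impose (2.1) on chord diagrams.

Let $\check Z$ be the Kontsevich integral in the normalisation of [LMMO]. We use two known facts. First, $\check Z$ is a universal rational finite type invariant of framed links [LM]. Second, if $\omega$ is a Kirby weight system, then $\omega\circ\check Z$ is unchanged by handle slides and by changes of orientation [LMMO].

The following lemma is standard; see [V].

**Lemma 1.** *The two-legged diagram obtained by cutting an edge of a connected closed graph is symmetric in its legs and does not depend on the edge. A connected diagram with one leg is zero.*

**Proof.** Delete a vertex, leaving a three-legged diagram $G$. Let $A_i(x,y)$ be the graph cut along the $i$-th edge at that vertex, with $y$ on the side of the vertex. IHX and AS give $G([a,y],x,a)+G(y,[a,x],a)=0$, where the two ends $a$ are joined. This says that $A_2(x,y)=A_1(y,x)$. Going round the vertex, the three $A_i$ are symmetric and equal. Connectedness gives the first statement. A one-legged diagram is a symmetric two-legged diagram joined to an antisymmetric vertex, so it vanishes. $\Box$

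Let $\mathcal B$ be the rational span, modulo AS and IHX, of uni-trivalent graphs with legs coloured by $1,\dots,\ell$ and without closed components. Averaging over the ways of placing the legs of colour $j$ on the circle $j$ gives a surjection $\mathcal B\to\mathcal A(\ell)\otimes\mathbb Q$ [BN]. For $D\in\mathcal B$, let $\langle D\rangle\in\mathcal A^\circ(\emptyset)\otimes\mathbb Q$ be the sum over all ways of joining legs of equal colour in pairs. Put
$$\mathcal R_n=\mathcal A^\circ(\emptyset)\otimes\mathbb Q\,/\,(O_n,P_{n+1}).$$
Here $O_n$ sets the loop equal to $-2n$, and $P_{n+1}$ says that the sum over all pairings of any $2n+2$ ends is zero.

The map $\iota_n:\mathcal A(\ell)\to\mathcal R_n$ sends $D\in\mathcal B$ to $\langle D\rangle$ if $D$ has exactly $2n$ legs of each colour, and to $0$ otherwise [BGRT, Lemma 1.1]. It is a Kirby weight system, and $\mathcal R_n$ coincides with $\mathcal A(\emptyset)\otimes\mathbb Q$ in degrees at most $n$ [LMO]. If $s$ is a strut with both ends of the same colour, then
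$$\langle s^n\rangle=(-2n)(-2n+2)\cdots(-2)=(-2)^nn!\quad\text{in }\mathcal R_n.\tag{2.2}$$

## 3 Rational Kirby weight systems

Let $\mathcal K(\ell)$ be the quotient of $\mathcal A(\ell)\otimes\mathbb Q$ by (2.1) alone.

**Theorem 1.** *For $\ell\ge2$, the map*
$$\bigoplus_{n\ge0}\iota_n:\ \mathcal K(\ell)\longrightarrow\bigoplus_{n\ge0}\mathcal R_n$$
*is an isomorphism. Thus every rational Kirby weight system on $\ell$ circles is $\sum_n\varphi_n\circ\iota_n$, for unique linear forms $\varphi_n$ on $\mathcal R_n$.*

**Proof.** Put $\mathcal B^\circ=\mathcal A^\circ(\emptyset)\otimes\mathcal B$. A *marked diagram* $E$ is a diagram of this kind with one additional uncoloured leg $*$. Let $\partial_jE\in\mathcal B^\circ$ be the sum over all ways of joining $*$ to a leg of colour $j$.

Let $\mathcal N\subset\mathcal B$ be spanned by those $\partial_jE$ for which $E$ has no closed component and the component of $*$ has a leg of some colour $i\ne j$. We show that $\mathcal N$ dies in $\mathcal K(\ell)$ and that $\mathcal B/\mathcal N\to\bigoplus\mathcal R_n$ is bijective. This proves the theorem.

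*Step 1: $\mathcal N$ dies in $\mathcal K(\ell)$.* Use one letter $x$ for a set of legs over which we symmetrise. For a slide of circle $i$ over circle $j$, relation (2.1) reads
$$\lambda_i\big(w(e^x-1)\big)\,\lambda_j(e^x)=0$$
in each degree in $x$. The word $w$ is arbitrary, so it may contain further legs $x$. Replacing $w$ by $w\,x/(e^x-1)$ gives
$$\lambda_i(wx)\,\lambda_j(x^m)=0\qquad\text{for all }w\text{ and }m.\tag{3.1}$$
Now take a generator $\partial_jE$ of $\mathcal N$, and place the legs of all colours other than $j$ on their circles. There is a path from $*$ to circle $i$. Applying STU along it, we may assume that the edge at $*$ goes straight to circle $i$. Joining $*$ to a leg of colour $j$ then means moving that leg to circle $i$. So $\partial_jE$ is a combination of the relations (3.1).

*Step 2: the other marked diagrams.* Suppose that $E$ has no closed component, and that the component of $*$ has $k\ge1$ other legs, all of colour $j$. Choose $i\ne j$ and recolour one of these legs with $i$, obtaining $E'$.

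Let $e$ be the operator which recolours one leg from $i$ to $j$ in all possible ways. If $S$ is the strut with ends $*$ and $j$, then $eD=\partial_i(S\sqcup D)$. Hence $e\mathcal B\subset\mathcal N$. Separating the terms according to whether $*$ is joined to the recoloured leg, we get
$$\partial_j\,eE'=e\,\partial_jE'+\partial_iE'.$$
Moreover $eE'-E$ is a sum of marked diagrams in which the component of $*$ still has a leg of colour $i$. Therefore
$$\partial_jE-\partial_iE'\in\mathcal N.\tag{3.2}$$
If $k\ge2$, then $\partial_iE'\in\mathcal N$, and so $\partial_jE\in\mathcal N$.

If $k=1$, then $E=A\sqcup D$, where $A$ is a connected two-legged diagram, possibly a strut. Let $\bar A$ be its closure. Let $T^j_AD$ be the sum of the insertions of $A$ at the legs of colour $j$ of $D$. Then $\partial_jE=T^j_AD+\bar A\sqcup D$, and (3.2) becomes
$$T_A^jD-T_A^iD\in\mathcal N.\tag{3.3}$$

*Step 3: closed graphs act on $\mathcal B/\mathcal N$.* By Lemma 1, $T^1_A$ depends only on $\bar A$. These operators commute, because the composites $AA'$ and $A'A$ have the same closure. They preserve $\mathcal N$, because
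$$T^1_A\partial_jE=\partial_jT^1_AE-\delta_{1j}\,\partial_j(AE),$$
where $AE$ is $E$ with $A$ inserted at $*$. So we can define
$$\Phi:\mathcal B^\circ\to\mathcal B/\mathcal N,\qquad \Phi(\bar A_1\sqcup\dots\sqcup\bar A_r\sqcup D)=(-1)^r\,T^1_{A_1}\cdots T^1_{A_r}D.$$
By Step 2, and by Lemma 1 when $*$ is the only leg of its component,
$$\Phi(\partial_jE)=0\qquad\text{for every marked diagram }E\text{ and every }j.\tag{3.4}$$

When $A$ is a strut, $T^j_A$ counts the legs of colour $j$. By (3.3), a diagram vanishes in $\mathcal B/\mathcal N$ unless all colours occur the same number $N$ of times. Since $\mathcal N$ is homogeneous in the numbers of legs, $\mathcal B/\mathcal N=\bigoplus_N\mathcal Q_N$. On $\mathcal Q_N$ the loop acts by $-N$.

*Step 4: integration by parts.* Let $s_j$ be the strut of colour $j$. Let $D^*$ be $D$ with one leg of colour $j$ turned into $*$. Then
$$\partial_j(s_j^{r+1}D^*)=(2r+2)\,s_j^rD+s_j^{r+1}\partial_jD^*.$$
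Apply (3.4) for $r=0,1,2,\dots$ in turn. Each step joins two legs of $D$ and creates one strut. If $N$ is odd, we finally reach diagrams $D$ with one leg of colour $j$, for which $\partial_jD^*=0$. So $\mathcal Q_N=0$. If $N=2n$, doing this for every colour gives
$$\Phi(D)=\Psi(\langle D\rangle),\qquad\text{where}\quad \Psi(\Gamma)=\frac{\Phi(\Gamma\, s_1^n\cdots s_\ell^n)}{\big((-2)^nn!\big)^{\ell}}.\tag{3.5}$$

The map $\Psi$ respects $O_n$ by Step 3. A relation $P_{n+1}$ has the form $\langle G\rangle$, where $G$ has $2n+2$ legs, all of colour $1$. Apply (3.5) to $D=\partial_1(G^*s_2^n\cdots s_\ell^n)$. By (3.4) and (2.2) we get $\Psi(\langle G\rangle)=0$.

So $\Psi$ is defined on $\mathcal R_n$, and (3.5) says that $\Psi\iota_n$ is the identity of $\mathcal Q_{2n}$. Finally, $P_{n+1}$ gives $\langle T^1_AD\rangle=-\bar A\,\langle D\rangle$ in $\mathcal R_n$ when $D$ has $2n$ legs of each colour. With (2.2), this shows that $\iota_n\Psi$ is the identity of $\mathcal R_n$. $\Box$

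An invariant of framed links has *order at most $d$* if all its $(d+1)$-fold differences vanish, each difference being a crossing change or a unit change of framing. Let $M_L$ be the oriented manifold obtained by surgery on $L$.

**Theorem 2.** *Let $\ell\ge2$, and let $v$ be a rational finite type invariant of oriented framed links with $\ell$ components which is unchanged by handle slides. Then*
$$v(L)=\sum_n\varphi_n\big(\iota_n\check Z(L)\big)$$
*for finitely many linear forms $\varphi_n$ on $\mathcal R_n$, each supported in finitely many degrees. In particular $v(L)$ depends only on $M_L$ and on the signature of the linking matrix.*

**Proof.** Let $v$ have order at most $d$, and let $\omega$ be its symbol. Realise a chord diagram of degree $d$ by a singular link. Slide one component over another, along a band joining any two given base points. A crossing change of the original link becomes $1$, $2$ or $4$ simultaneous crossing changes, which we perform one after another. This expresses the value of $v$ as a sum of its values on singular links with $d$ double points. Their chord diagrams are the terms on the left of (2.1). So $\omega$ is a linear form on $\mathcal K(\ell)$.

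By Theorem 1, $\omega=\sum\varphi_n\iota_n$. The invariant $v-\omega\circ\check Z$ has order at most $d-1$ and is unchanged by handle slides. The formula follows by induction.

Let $U^\pm$ be the unknot with framing $\pm1$. Let $\sigma_\pm$ count the positive and negative eigenvalues of the linking matrix. The series $\iota_n\check Z(U^\pm)$ has constant term $(\mp1)^n$, so it is invertible in the completion of $\mathcal R_n$. By Kirby's theorem,
$$\iota_n\check Z(L)\;\big(\iota_n\check Z(U^+)\big)^{-\sigma_+}\big(\iota_n\check Z(U^-)\big)^{-\sigma_-}$$
depends only on $M_L$. Since $\sigma_++\sigma_-=\ell-b_1(M_L)$, the last statement follows. $\Box$

For example, such an invariant cannot separate two 2-handlebodies with $\ell$ handles which have the same boundary and signature. Nor can it separate the zero-framed unlink from another link with surgery $\#^\ell S^1\times S^2$.

## 4 The skein category of a Kirby weight system

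From now on $\omega$ is a Kirby weight system on any number of unnumbered circles, with values in a ring $R$. It is *multiplicative*: $\omega(\emptyset)=1$ and $\omega(D\sqcup D')=\omega(D)\omega(D')$.

**Definition 2.** We say that $\omega$ has *height* $N$ if it vanishes whenever some circle has fewer than $N$ legs, and takes an invertible value on some diagram having a circle with exactly $N$ legs.

Over a field, $\omega$ has a height unless it vanishes on all diagrams with a circle. We exclude this trivial case. The map $\iota_n$ has height $2n$.

Consider diagrams which have, besides their circles, $a$ input legs and $b$ output legs. Call such a diagram *admissible* if every component of the graph meets a circle or contains an output. Admissible diagrams modulo AS, IHX and STU are stable under stacking and juxtaposition. They form a symmetric monoidal category whose objects are the powers of one object $\mathfrak g$. It contains the chord $t:\mathbf 1\to\mathfrak g^{\otimes2}$, the bracket $\mathfrak g^{\otimes2}\to\mathfrak g$, and the circles $\lambda:\mathfrak g^{\otimes m}\to\mathbf 1$.

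Call a morphism $f$ *null* if $\omega(b\circ(f\otimes\mathrm{id})\circ a)=0$ whenever this composite has no free legs. Let $\mathcal S_\omega$ be the quotient by the null morphisms. By multiplicativity, $\mathrm{End}(\mathbf 1)=R$. We write identities of morphisms using letters for the inputs, as if they were elements.

Let $\omega$ have height $N$, and let $\varepsilon$ be the circle with $N$ inputs. By STU it is symmetric. Choose $u_0:\mathbf 1\to\mathfrak g^{\otimes N}$ with $\varepsilon(u_0)=1$.

For a word $u$, let $J_k(u)$ be the sum of the concatenations $u^1\cdots u^k$ over all ordered decompositions of $u$ into $k$ non-empty subwords. Put $\pi=\sum_{k\ge1}(-1)^{k-1}J_k/k$. If $u$ has length at most $r$, then $\pi(u)$ is a Lie polynomial with coefficients in $\mathbb Z[1/r!]$ [R, Chapter 3].

**Lemma 2.** *If $r!$ is invertible in $R$ and $u$ has length $N+r$, then*
$$\sum_{1\le|u_{(1)}|\le r}\pi(u_{(1)})\,\lambda(u_{(2)})=0\tag{4.1}$$
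*as a morphism $\mathfrak g^{\otimes(N+r)}\to\mathfrak g$. In particular*
$$\sum_{i=0}^Nx_i\,\varepsilon(x_0,\dots,\widehat{x_i},\dots,x_N)=0.\tag{4.2}$$

**Proof.** Relation (2.1) says that $\sum\lambda(wJ_1(u_{(1)}))\lambda(u_{(2)})=0$. Since $w$ is arbitrary, the same holds with $J_k$ in place of $J_1$. The terms with $|u_{(1)}|>r$ vanish by the definition of the height. So if $f$ is the left side of (4.1), then $\lambda(w\,f)=0$ for all words $w$.

In any closure of $f$, the output of $f$ is connected to a circle outside $f$. By STU we may assume that it goes straight to that circle. Hence $f$ is null. $\Box$

**Lemma 3.** *There is a symmetric form $B:\mathfrak g^{\otimes2}\to\mathbf 1$ inverse to $t$. Thus $\mathfrak g$ is a metrized Lie algebra in $\mathcal S_\omega$. Its dimension is $-N$.*

**Proof.** Substitute $(y,u_0)$ in (4.2). This gives
$$y=-\sum_{i=1}^N (u_0)_i\;\varepsilon\big(y,\ u_0\text{ without its }i\text{-th output}\big).\tag{4.3}$$
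In each term, the component of the output either has a single leg, and vanishes by Lemma 1, or meets a circle. In the second case we can bend the output into an input and obtain an admissible diagram. So $\mathrm{id}=(\mathrm{id}\otimes B)(t\otimes\mathrm{id})$ for some $B$. A one-sided inverse of the symmetric invariant tensor $t$ is symmetric, two-sided and invariant.

Taking the trace of (4.2) over $x_0$ gives $(\dim\mathfrak g+N)\varepsilon=0$. Now evaluate on $u_0$. $\Box$

The metrized Lie algebra $\mathfrak g$ gives a value to every closed graph. We obtain a ring homomorphism
$$\chi_\omega:\mathcal A(\emptyset)\to R.$$
More generally, any diagram can be evaluated by contracting $t$, $B$, the bracket and $\lambda$. On $\mathcal A(\ell)$ this evaluation equals $\omega$, since both respect STU and they agree on chord diagrams.

The next lemma is the source of all finiteness in Section 5. Its proof uses no division.

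**Lemma 4.** *The symmetriser $\sum_{\sigma\in S_{N+1}}\sigma$ acts by zero on $\mathfrak g^{\otimes(N+1)}$.*

**Proof.** Let $Y$ be a set of $N+1$ inputs and $V$ a set of $j$ further inputs, with $0\le j\le N$. Put
$$F_j(Y;V)=\sum y_0\otimes\dots\otimes y_j\;\varepsilon\big(Y\setminus\{y_0,\dots,y_j\},\,V\big),$$
summed over sequences of distinct elements of $Y$. By (4.2), $F_0=0$. Fix $y_1,\dots,y_j$, apply (4.2) to the remaining $N+1$ inputs, and sum over $y_1,\dots,y_j$. This gives
$$F_j(Y;V)=-\sum_{v\in V}v\otimes F_{j-1}(Y;V\setminus v).$$
So $F_N=0$. But $F_N(Y;u_0)$ is the symmetriser of $Y$. $\Box$

## 5 Kirby weight systems over a field

Let $k$ be algebraically closed of characteristic $p\ne2$. If $p=0$, let $\mathcal V$ be the category of finite dimensional super vector spaces. If $p>0$, let $\mathcal V$ be the Verlinde category $\mathrm{Ver}_p$. This is the category of tilting modules of $SL(2)$ modulo negligible morphisms, and its simple objects are $L_1=\mathbf 1,L_2,\dots,L_{p-1}$.

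We use the following theorem ([D] for $p=0$, and [CEO, Theorem 1.1] for $p>0$).

> *Let $\mathcal C$ be a semisimple rigid symmetric $k$-linear category with $\mathrm{End}(\mathbf 1)=k$, in which the length of $X^{\otimes r}$ is at most exponential in $r$ for every $X$. Then there is a symmetric tensor functor $\mathcal C\to\mathcal V$.*

**Definition 3.** A *Kirby datum* consists of

- a cocommutative Hopf algebra $H$ in $\mathcal V$, in particular of finite length;
- a Lie subalgebra $\mathfrak g$ of primitive elements which generates $H$;
- a non-degenerate symmetric invariant tensor $t:\mathbf 1\to\mathfrak g\otimes\mathfrak g$;
- a morphism $\lambda:H\to\mathbf 1$ such that $\lambda(ab)=\lambda(ba)$, $\lambda\circ S=\lambda$ and $\sum u_{(1)}\lambda(u_{(2)})=\lambda(u)1$.

Placing $t$ on each chord and $\lambda$ on each circle defines a multiplicative Kirby weight system. Indeed, invariance of $t$ gives 4T. The three conditions on $\lambda$ give independence of base points, the rule for orientations, and (2.1).

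**Theorem 3.** *Every non-trivial multiplicative Kirby weight system with values in $k$ is given by a Kirby datum.*

**Proof.** Let $\mathcal C$ be the additive idempotent completion of $\mathcal S_\omega$. It is rigid by Lemma 3. Since we divided by the null morphisms, for every $f\ne0$ there is an $h$ with $\mathrm{tr}(fh)\ne0$.

*Growth.* Let $c_m(X)$ be the dimension of the image of $kS_m$ in $\mathrm{End}(X^{\otimes m})$. We use Latyshev's counting argument [L]. By Lemma 4, a permutation with a decreasing subsequence of length $N+1$ acts on $\mathfrak g^{\otimes m}$ as a combination of lexicographically smaller permutations. Any other permutation is a union of $N$ increasing subsequences. So $c_m(\mathfrak g)\le N^{2m}$. We also have
$$c_m(X\otimes Y)\le c_m(X)\,c_m(Y),\qquad c_m(X\oplus Y)\le\sum_j\binom mj^2c_j(X)\,c_{m-j}(Y),$$
and $c_m$ does not increase on passing to a summand. Hence every object has a bound $c_m(X)\le a(X)^m$.

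Suppose that $\mathrm{Hom}(\mathbf 1,Z)$ contains $d$ independent elements. By non-degeneracy of the trace, $\mathbf 1^{\oplus d}$ is a summand of $Z$. The algebra $kS_d$ acts faithfully on $(k^d)^{\otimes d}$, so $d!\le a(Z)^d$, and therefore $d\le e\,a(Z)$. Taking $Z=(X\otimes X^*)^{\otimes r}$ gives
$$\dim\mathrm{End}(X^{\otimes r})\le e\,a(X\otimes X^*)^r.\tag{5.1}$$

*Semisimplicity.* Suppose that a nilpotent $f\in\mathrm{End}(X)$ has non-zero trace. Replacing $f$ by its highest power with non-zero trace, we may assume that $\mathrm{tr}f^i=0$ for $i\ge2$. For large $m$ we have $c_m(X)<m!$. So there is a relation $\sum c_\sigma\sigma=0$ on $X^{\otimes m}$, and after multiplying by a permutation we may assume $c_{\rm id}\ne0$. Then
$$0=\mathrm{tr}\Big(\sum c_\sigma\,\sigma\circ f^{\otimes m}\Big)=c_{\rm id}\,(\mathrm{tr}f)^m,$$
a contradiction.

So the radical of $\mathrm{End}(X)$ lies in the kernel of the trace form, and is zero. Every $\mathrm{End}(X)$ is thus a finite dimensional semisimple algebra. Hence $\mathcal C$ is a semisimple abelian category [J, Lemma 2]. By (5.1) the theorem quoted above applies. We keep the names $\mathfrak g,t,\lambda,u_0$ for their images in $\mathcal V$.

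*The Hopf algebra.* Let $T$ be the tensor algebra of $\mathfrak g$, with $\mathfrak g$ primitive. The form $\lambda:T\to\mathbf 1$ is a trace, and $\lambda\circ S=\lambda$. So the kernel $I$ of the pairing $\lambda(ab)$ is a two-sided ideal stable under $S$. Put $H=T/I$.

By (2.1), $\sum u_{(1)}\lambda(u_{(2)})=\lambda(u)1$ in $H$. It follows that
$$\sum y_{(1)}\,\lambda(y_{(2)}u)=\sum\lambda(y\,u_{(1)})\,S(u_{(2)})\quad\text{in }H.$$
Take $u=u_0$ and let $y$ be a word. The left side is $y$ plus shorter words. The right side consists of words of length at most $N$. So $H$ is spanned by such words and has finite length.

For $y\in I$ and $a,b\in T$, we use $a\otimes b=\sum(aS(b_{(1)})\otimes1)\,\Delta b_{(2)}$ and (2.1) to get
$$(\lambda\otimes\lambda)\big((a\otimes b)\,\Delta y\big)=\sum\lambda\big(aS(b_{(1)})\big)\,\lambda(b_{(2)}y)=0.$$
The pairing on $H\otimes H$ is non-degenerate, so $\Delta y$ vanishes in $H\otimes H$. Then $\sum S(y_{(1)})y_{(2)}\in I$. Since $1\notin I$, the counit vanishes on $I$. So $H$ is a Hopf algebra.

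By (4.3), $\mathfrak g$ embeds in $H$. By STU its bracket is the commutator. This is the required datum. $\Box$

**Corollary 1.** *If $p=0$, a multiplicative Kirby weight system with values in $k$ vanishes on every diagram with a trivalent vertex. Its value on $\check Z(L)$ depends only on the linking matrix.*

**Proof.** The powers of a non-zero even primitive element are linearly independent. Since $H$ is finite dimensional, $\mathfrak g$ is purely odd, and so its bracket is zero. $\Box$

Now let $p\ge5$. Freidel's system $\omega^{(p)}$ is the sum of the $sl(2)$ weight systems over colourings by representations of odd dimension less than $p$, weighted by dimensions. It is a multiplicative Kirby weight system of height $p-3$ [F]. Inserting a bubble in an edge multiplies it by $\pm4$. So if $\Theta$ is the theta graph, $\chi_{\omega^{(p)}}(\Theta)=\pm12\ne0$. Recall that $\Theta$ carries the Casson–Walker invariant.

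**Theorem 4.** *Let $\omega$ be a multiplicative Kirby weight system with values in $k$, of height $N<p-1$, such that $\chi_\omega(\Theta)\ne0$. Then $N=p-3$, and there are $a,c\in k^\times$ such that*
$$\omega(D)=c^{\,\ell}\,a^{\deg D}\,\omega^{(p)}(D)\qquad\text{for all }\ell\text{ and all diagrams }D\text{ on }\ell\text{ circles}.$$

**Proof.** Take the datum constructed in Theorem 3. By Lemma 4, $\mathrm{Sym}^{N+1}\mathfrak g=0$. In particular $\mathfrak g$ has no summand $\mathbf 1$.

The Casimir operator of the adjoint representation has trace $\pm\chi_\omega(\Theta)$, so it is not nilpotent. The summand $\mathfrak s$ on which it is invertible is a non-zero ideal, whose Killing form $K$ is non-degenerate.

The Lie algebra $sl(2)=L_3$ acts naturally on every object of $\mathrm{Ver}_p$, and so acts on $\mathfrak s$ by derivations. Its Casimir acts on $L_i$ by $(i^2-1)/2$. If the action on $\mathfrak s$ were zero, $\mathfrak s$ would be a sum of odd lines $L_{p-1}$, hence abelian. So the action is not zero.

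This action is inner, by the usual argument (compare [A]). Define $\phi:L_3\to\mathfrak s$ by $K(\phi(d),x)=\mathrm{tr}(d\circ\mathrm{ad}\,x)$, and put $d'=d-\mathrm{ad}\,\phi(d)$. Then $K(d'x,y)=\mathrm{tr}(d'\circ\mathrm{ad}[x,y])=0$, so $d'=0$. Thus $\phi\ne0$, and $\mathfrak g=L_3\oplus Y$ as an object.

The power $\mathrm{Sym}^{p-3}L_3$ is invertible, and the higher symmetric powers vanish [EOV]. Since $N+1\le p-1$, we have $\mathrm{Sym}^{p-1}\mathfrak g=0$, and $N$ is $p-3$ or $p-2$. Lemma 5 below shows that $N$ is even, so $N=p-3$. Then $\mathrm{Sym}^{p-3}L_3\otimes Y$ is a summand of $\mathrm{Sym}^{p-2}\mathfrak g=0$. Hence $Y=0$.

So $\mathfrak g=L_3$. Its bracket is non-zero, hence standard up to isomorphism, and $t$ is unique up to a scalar. The form $\lambda$ factors through the enveloping algebra, whose associated graded algebra is a quotient of $\mathrm{Sym}\,L_3$. It vanishes on words of length less than $p-3$, so it too is unique up to a scalar. Any two systems satisfying the hypotheses therefore differ by factors $c^\ell a^{\deg}$, and $\omega^{(p)}$ is one of them. $\Box$

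## 6 The asymptotic invariant for rational homology 3-spheres

As in [F], let $L$ be an algebraically split link with $\ell$ components and non-zero framings $f_i$. Let $L'$ be the same link with zero framings, and let $\theta_i$ be an isolated chord on the circle $i$. Then
$$\check Z(L)=\exp\Big(\sum_i f_i\theta_i/2\Big)\,\check Z(L').$$
The linking matrix of $L'$ is zero. So we can fix an expansion of $\check Z(L')$ in diagrams all of whose components have a trivalent vertex.

Let $X_{n,j}(L)$ be the sum of the resulting terms of $\check Z(L)$ which have degree $n\ell+j$ and at least $2n$ legs on every circle. Such a term has at most $2j$ trivalent vertices, and at most $2n+2j$ legs on each circle. It therefore involves $\check Z(L')$ only in degrees at most $4j$, and $\theta_i^k/k!$ only for $k\le n+j$.

So $X_{n,j}(L)$ is $p$-integral for $j\le m$, provided that $n+m<p$ and that $p$ is large in terms of $L$ and $m$. For $\omega$ of height $2n$ with values in an $\mathbb F_p$-algebra, Freidel's procedure gives
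$$F_\omega(L)=\sum_{j=0}^m\hbar^j\,\omega\big(X_{n,j}(L)\big),\qquad O_\omega(L)=\frac{F_\omega(L)}{F_\omega(U^+)^{\sigma_+}F_\omega(U^-)^{\sigma_-}}\quad\bmod\hbar^{m+1}.$$

### 6.1 Fermat limit

Let $\hat\Omega(M)=\sum_j\hat\Omega_j(M)$ be the LMO invariant in the normalisation which equals the Århus integral [BGRT, Theorem 1].

**Theorem 5.** *For every $L$ and $m\ge1$ there is a $p_0$ with the following property. Let $p>p_0$, and let $\omega$ be any multiplicative Kirby weight system with values in an $\mathbb F_p$-algebra, of height $2n$, where $m\le n<p-m$. Then $O_\omega(L)$ is defined, and*
$$O_\omega(L)=|H_1(M_L)|^n\sum_{j=0}^m\hbar^j\,\chi_\omega\big(\hat\Omega_j(M_L)\big).$$

A sequence $(a_p)$ has *Fermat limit* $a\in\mathbb Q$ if $a_p$ is the reduction of $a$ for all large $p$. Limits of series are taken coefficient by coefficient.

**Corollary 2.** *Let $\omega_p$ be multiplicative Kirby weight systems modulo $p$, of heights $2n_p$, with $n_p\to\infty$ and $p-n_p\to\infty$. Suppose that $\chi_{\omega_p}(\Gamma)$ has a Fermat limit $\chi(\Gamma)$ for each closed graph $\Gamma$. Then $|H_1(M_L)|^{-n_p}\,O_{\omega_p}(L)$ has the Fermat limit $\sum_j\hbar^j\chi(\hat\Omega_j(M_L))$.*

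Thus the limit remembers nothing of the regularisation except its values on closed graphs. The condition $p-n_p\to\infty$ is the one needed to reduce the framing factors modulo $p$. For $\omega^{(p)}$ we have $n_p=(p-3)/2$, and $|H_1|^{n_p}$ becomes the familiar factor $\big(\frac{|H_1|}{p}\big)\,|H_1|^{-1}$.

### 6.2 Proofs

The first lemma uses only Section 4.

**Lemma 5.** *Let $\omega$ have height $N$, and suppose that $\lceil N/2\rceil!$ is invertible in $R$. Then $N$ is even, and there is a unit $c$ such that $\varepsilon$ is $c$ times the sum over all pairings of its inputs by $B$.*

**Proof.** Apply (4.2) to $j$ copies of $t$ and a set $Y$ of $N+1-2j$ inputs, and pair the output with $z$. This gives
$$2j\,\varepsilon(z,Y,t^{j-1})=-\sum_{y\in Y}B(z,y)\,\varepsilon(Y\setminus y,\,t^j).$$
Use this for $j=1,\dots,\lceil N/2\rceil$. If $N$ is odd, the last sum is empty, so $\varepsilon=0$, which is impossible. If $N=2n$, we get the statement with $c=\varepsilon(t^n)/((-2)^nn!)$. This is a unit because $\varepsilon(u_0)=1$. $\Box$

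**Lemma 6.** *Let $D$ be a diagram on $\ell$ circles with at most $2n+2m$ legs on each. There is a combination $\rho_n(D)$ of closed graphs of degree $\deg D-n\ell$, with coefficients in $\mathbb Z[1/(2m+1)!]$, such that*
$$\omega(D)=c^{\,\ell}\,\chi_\omega\big(\rho_n(D)\big)$$
*for every multiplicative Kirby weight system $\omega$ of height $2n$ over a ring in which $n!$ and $(2m+1)!$ are invertible.*

**Proof.** Let $v$ be a word of length $2n+j$, with $1\le j\le2m$. Apply (4.1) to $u=vy$ and take the trace over $y$. There are three kinds of terms.

- The term $u_{(1)}=y$ gives $\dim\mathfrak g\cdot\lambda(v)=-2n\,\lambda(v)$.
- Each of the $2n+j$ other terms with $|u_{(1)}|=1$ gives $\lambda$ of a permutation of $v$. By STU this is $\lambda(v)$ plus diagrams with fewer legs on the circle.
- Each term with $|u_{(1)}|\ge2$ has fewer than $2n+j$ legs on the circle.

So $j\,\lambda(v)$ is a combination of diagrams of the same degree with fewer legs on the circle. This combination does not depend on $\omega$, and its coefficients lie in $\mathbb Z[1/(j+1)!]$.

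Repeat this until every circle has at most $2n$ legs, and discard the terms in which a circle has fewer. Then apply Lemma 5 to each circle, and replace each loop by $-2n$. $\Box$

**Proof of Theorem 5.** We first apply Lemma 6 to $\iota_n$, over the ring $\mathcal R_n$. By (2.2), $c=1$.

Let $\Gamma$ be a connected closed graph. Cut one of its edges, and attach it to a circle together with $n-1$ chords. The sum over pairings of this diagram is $(-2)^{n-1}(n-1)!\,\Gamma$. Comparing the definition of $\iota_n$ with Lemma 5 shows that $\chi_{\iota_n}(\Gamma)=\Gamma$. Hence $\rho_n(D)=\iota_n(D)$ in $\mathcal R_n$.

Let $\sum_jG_j(L)$ be the formal Gaussian integral of $\check Z(L)$, that is, the unnormalised Århus integral. By [BGRT, Proposition 1.3], the part of degree $j\le n$ of $\iota_n\check Z(L)$ is $\big((-1)^\ell f_1\cdots f_\ell\big)^nG_j(L)$. So for $j\le m$,
$$\rho_n\big(X_{n,j}(L)\big)=\big((-1)^\ell f_1\cdots f_\ell\big)^n\,G_j(L)\qquad\text{in }\mathcal A(\emptyset)\otimes\mathbb Q.\tag{6.1}$$

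In degrees at most $m$, the group $\mathcal A(\emptyset)$ is finitely generated. Choose $p_0>2m+1$ so that for $p>p_0$ it has no $p$-torsion, and so that the finitely many coefficients of $G_j$ and of the zero-framed expansions used for $L$ and $U^\pm$ are $p$-integral. This choice does not involve $n$ or $\omega$.

Then (6.1) holds over $\mathbb Z_{(p)}$, and Lemma 6 applied to $\omega$ gives
$$F_\omega(L)=c^{\,\ell}\big((-1)^\ell f_1\cdots f_\ell\big)^n\sum_{j=0}^m\hbar^j\,\chi_\omega\big(G_j(L)\big).$$
The same formula holds for $U^\pm$, so $F_\omega(U^\pm)$ is invertible. In the quotient the powers of $c$ cancel. The signs combine to $|f_1\cdots f_\ell|^n=|H_1(M_L)|^n$, and the Gaussian integrals combine to the Århus integral $\hat\Omega(M_L)$. $\Box$

## References

[A] I. Angiono, A. Czenky, P. Etingof, V. Ostrik, J. Plavnik, G. Sanmarco, *Lie algebras in symmetric tensor categories*, arXiv:2610.27492.

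[BN] D. Bar-Natan, *On the Vassiliev knot invariants*, Topology 34 (1995).

[BGRT] D. Bar-Natan, S. Garoufalidis, L. Rozansky, D. Thurston, *The Århus integral of rational homology 3-spheres III*, Selecta Math. 10 (2004); arXiv:math/9808013.

[BHMV] C. Blanchet, N. Habegger, G. Masbaum, P. Vogel, *Topological quantum field theories derived from the Kauffman bracket*, Topology 34 (1995).

[CEO] K. Coulembier, P. Etingof, V. Ostrik, *On Frobenius exact symmetric tensor categories*, Ann. of Math. 197 (2023); arXiv:2107.02372.

[D] P. Deligne, *Catégories tensorielles*, Mosc. Math. J. 2 (2002).

[EOV] P. Etingof, V. Ostrik, S. Venkatesh, *Computations in symmetric fusion categories in characteristic $p$*, Int. Math. Res. Not. (2017).

[F] L. Freidel, *From $sl(2)$ Kirby weight systems to the asymptotic 3-manifold invariant*, arXiv:math/9802069.

[HV] V. Hinich, A. Vaintrob, *Cyclic operads and algebra of chord diagrams*, Selecta Math. 8 (2002).

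[J] U. Jannsen, *Motives, numerical equivalence, and semi-simplicity*, Invent. Math. 107 (1992).

[KLO] T. Kuriya, T. T. Q. Le, T. Ohtsuki, *The perturbative invariants of rational homology 3-spheres can be recovered from the LMO invariant*, J. Topol. 5 (2012).

[L] V. N. Latyshev, *On Regev's theorem on identities in a tensor product of PI-algebras*, Uspekhi Mat. Nauk 27 (1972).

[LM] T. T. Q. Le, J. Murakami, *The universal Vassiliev–Kontsevich invariant for framed oriented links*, Compositio Math. 102 (1996).

[LMMO] T. T. Q. Le, H. Murakami, J. Murakami, T. Ohtsuki, *A three-manifold invariant via the Kontsevich integral*, Osaka J. Math. 36 (1999).

[LMO] T. T. Q. Le, J. Murakami, T. Ohtsuki, *On a universal perturbative invariant of 3-manifolds*, Topology 37 (1998).

[O] T. Ohtsuki, *A polynomial invariant of rational homology 3-spheres*, Invent. Math. 123 (1996).

[R] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.

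[S] A. Schrijver, *On Lie algebra weight systems for 3-graphs*, J. Pure Appl. Algebra 219 (2015).

[V] P. Vogel, *Algebraic structures on modules of diagrams*, J. Pure Appl. Algebra 215 (2011).
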